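\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage[hypertexnames=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\uu}{{\uparrow}}
\newcommand{\dd}{{\downarrow}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title[The supersymmetric XYZ chain and three-colourings]{The ground state of the supersymmetric XYZ chain and three-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
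The periodic XYZ spin chain of odd length $L$ is considered at its supersymmetric point, and an explicit formula for its ground state is derived. The ground state for $L$ sites is obtained from the one for $L-2$ sites by adding a singlet and applying a nested commutator of Hamiltonian densities. Equivalently, each component is a weighted sum over three-colourings of the rows of a triangular array. As a consequence, the components are coprime polynomials with integer coefficients, with the degree and the normalisation conjectured by Razumov and Stroganov.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At $\Delta=-\frac12$, the finite XXZ spin chain has ground states whose components are integers related to alternating sign matrices \cite{RS01}. These components are known exactly, as multiple contour integrals, for both periodic \cite{RSZ} and open \cite{HL21} boundary conditions. Starting from such integrals, Li\'enardy and Walmsley Hagendorf \cite{LWH} identified the sum of the components of the open chain with a partition function on a triangular graph, and thereby with an enumeration of totally-symmetric alternating sign matrices.

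The point $\Delta=-\frac12$ belongs to a line of supersymmetric XYZ chains \cite{HF}. For $L=2n+1$ sites and periodic boundary conditions, their Hamiltonian is the operator
\begin{subequations}\label{eq:H}
\begin{equation}
H=\sum_{i=1}^L H_i,\qquad H_i=-\frac12\left(J_x\sigma^x_i\sigma^x_{i+1}+J_y\sigma^y_i\sigma^y_{i+1}+J_z\sigma^z_i\sigma^z_{i+1}\right),
\end{equation}
on $(\mathbb C^2)^{\otimes L}$, with the couplings
\begin{equation}\label{eq:Jzeta}
J_x=1+\zeta,\qquad J_y=1-\zeta,\qquad J_z=\tfrac12(\zeta^2-1).
\end{equation}
\end{subequations}
The XXZ chain is the case $\zeta=0$. Hagendorf and Li\'enardy \cite{HL18} proved that the ground-state eigenvalue is doubly degenerate and equal to
\begin{equation}
E=-\tfrac14L(3+\zeta^2).
\end{equation}

Much less is known about the eigenvectors. Razumov and Stroganov \cite{RS10} and Mangazeev and Bazhanov \cite{MB} computed them for small $L$. They found polynomials in $\zeta$ with integer coefficients and formulated many conjectures about them. Zinn-Justin \cite{ZJ} conjectured the analytic properties of an inhomogeneous version of the eigenvector and deduced its square norm. Under the same conjecture, Brasseur and Hagendorf \cite{BH} obtained further scalar products, the sum of the components, and several special components. To our knowledge, the literature contains no formula for a general component when $\zeta\neq0$, even a conjectural one.

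The goal of this article is to give such a formula. Let $\ket s=\ket{\uu\dd}-\ket{\dd\uu}$ be the singlet, and let $P$ be the permutation of two tensor factors. Set $\ket{\psi_0}=\ket\uu$ and, for $L=2n+1\geqslant3$,
\begin{equation}\label{eq:main}
\ket{\psi_n}=\frac{5+P_{1,L}}{6(\zeta^2-1)^n}\,\bigl[H_{2n},[H_{2n-1},\dots,[H_2,H_1]\dots]\bigr]\,\ket s_{1,L}\otimes\ket{\psi_{n-1}}_{2,\dots,L-1}.
\end{equation}
Theorem \ref{thm:main} states that the components of $\ket{\psi_n}$ are polynomials in $\zeta$, and that $\ket{\psi_n}$ is a ground state of $H$. The formula involves neither Bethe roots nor integrals. Expanding the commutator gives a sum over three-colourings of the bonds, and Proposition \ref{prop:rule} turns this sum into a rule for each component.

The rule shows that the coefficients of all components are integers. We thus obtain Conjectures 4.2 and 5.2 of \cite{RS10}, as well as the statements on integrality and on the limit $\zeta\to0$ in their Conjecture 4.3. The latter also asserts that the coefficients are non-negative. We do not prove this last assertion.

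Our strategy follows that of \cite{LWH}: we specialise inhomogeneity parameters in pairs and compare reduction relations. Here, however, the comparison determines the whole vector, and not only the sum of its components. In Section \ref{sec:exchange}, we construct an auxiliary theta-function solution to the exchange relations of the eight-vertex model, for an arbitrary crossing parameter. In Section \ref{sec:operator}, we introduce an operator with a three-dimensional auxiliary space. Theorem \ref{thm:nested} shows that it maps the solution for $L-2$ sites to the solution for $L$ sites whose two outer parameters coincide. In Section \ref{sec:main}, we take the homogeneous limit and prove \eqref{eq:main}.

\section{The exchange relations and their solution}\label{sec:exchange}

This section provides the inhomogeneous vector on which our proof rests. We collect the properties of the $R$-matrix in Section \ref{sec:R}. In Section \ref{sec:solution}, we define a space of solutions to the exchange relations and show that it is one-dimensional. Section \ref{sec:hom} concerns the homogeneous limit of the solution.

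\subsection{The $R$-matrix}\label{sec:R}

Let $V=\mathbb C^2$. We use Jacobi's theta functions \cite{WW} of nome $p=\ee^{\ii\pi\tau}$, and write
\begin{equation}
\theta=\vartheta_1,\quad\theta_x=\vartheta_4,\quad\theta_y=\vartheta_3,\quad\theta_z=\vartheta_2,\qquad\Lambda=\pi\mathbb Z+\pi\tau\mathbb Z.
\end{equation}
The letters $a,b,c$ denote elements of $\{x,y,z\}$, which we call \emph{colours}. Unless stated otherwise, $\eta$ is a complex number with $2\eta\notin\Lambda$. The $R$-matrix of the eight-vertex model is
\begin{equation}
R(u)=\frac{\theta(\eta)}2\left(\frac{\theta(u+\eta/2)}{\theta(\eta/2)}+\sum_a\frac{\theta_a(u+\eta/2)}{\theta_a(\eta/2)}\,\sigma^a\otimes\sigma^a\right),\qquad\check R(u)=PR(u).
\end{equation}
Our $\eta$ is twice the crossing parameter of \cite{ZJ,BH}.

\subsubsection{Standard identities}
The following facts are classical \cite{Bax73,Bax82,TF}. The $R$-matrix is entire in $u$ and $\eta$, equals $\theta(u)$ times the identity for $\eta=0$, and obeys the Yang-Baxter equation. Moreover,
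\begin{equation}\label{eq:Rspecial}
R(0)=\theta(\eta)P,\quad R(-\eta)=\theta(\eta)(P-1),\quad R(u)R(-u)=\theta(\eta+u)\theta(\eta-u),
\end{equation}
and $\check R'(0)=\theta(\eta)(h+h_0)$, where $h_0$ is a scalar and
\begin{equation}\label{eq:J}
h=\frac12\sum_aJ_a\,\sigma^a\otimes\sigma^a,\qquad J_a=\frac{\theta'(0)\theta_a(\eta)}{\theta_a(0)\theta(\eta)}.
\end{equation}
Until the end of Section \ref{sec:operator}, $J_a$ has the meaning \eqref{eq:J}. For $\eta=2\pi/3$, these couplings are proportional to \eqref{eq:Jzeta} with $\zeta=\vartheta_1(\eta,p^2)^2/\vartheta_4(\eta,p^2)^2$, which covers the interval $(0,1)$ as $p$ does \cite{RS10,ZJ}.

In Weierstrass' notation, $J_a^2=\wp(\eta)-e_a$. The substitutions $\eta\mapsto\eta+\pi$, $\eta+\pi\tau$, $-\eta$ generate all sign changes of the $J_a$. Hence, every triple of non-zero numbers with distinct squares is proportional to \eqref{eq:J} for some $\tau$ and $\eta$.

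We also need Baxter's vector and covector
\begin{equation}
\varphi(u)=\begin{pmatrix}\vartheta_2(u,p^2)\\ \vartheta_3(u,p^2)\end{pmatrix},\qquad\varphi^*(u)=\det(\varphi(u),\,\cdot\,).
\end{equation}
They are even and nowhere zero. The vectors $\varphi(u+v)$ and $\varphi(u-v)$ are proportional only if $\theta(u)\theta(v)=0$. We have
\begin{equation}\label{eq:pair}
\check R(u-v)\,\varphi(u+\eta)\otimes\varphi(v)=\theta(u-v+\eta)\,\varphi(v+\eta)\otimes\varphi(u),
\end{equation}
and the same identity holds for $\varphi^*$, with $\check R$ acting from the right.

\begin{lemma}\label{lem:fusion}
We have $R_{0,2}(u+\eta)R_{0,1}(u)\ket s_{1,2}=\theta(u)\theta(u+2\eta)\ket s_{1,2}$. The same holds with the labels $1$ and $2$ of the $R$-matrices exchanged.
\end{lemma}
\begin{proof}
Since $\sigma_1^a\ket s=-\sigma_2^a\ket s$, $\theta$ is odd and $\theta_a$ is even, we have $R_{0,1}(u)\ket s=-R_{0,2}(-u-\eta)\ket s$. The first claim follows from \eqref{eq:Rspecial}, and the second from the antisymmetry of $\ket s$.
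\end{proof}

\subsubsection{Weights and multipliers}
Let $Q$ be a polynomial of degree at most two in the arguments of a function $F$, and set $\hat F=\ee^{\ii Q/(\pi\tau)}F$. We say that $F$ has \emph{weight} $Q$ and \emph{multipliers} $(A,B)$ in the variable $u$ if
\begin{equation}
F(u+\pi)=A\bigl(F(u)\bigr),\qquad\hat F(u+\pi\tau)=B\bigl(\hat F(u)\bigr).
\end{equation}
Here, $A$ and $B$ are constant linear involutions. Weights add under multiplication, and their constant terms are irrelevant. The basic examples are as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\text{function}&\text{weight}&\text{multipliers}\\ \hline
\theta,\ \theta_x,\ \theta_y,\ \theta_z&u^2&(-,-),\ (+,-),\ (+,+),\ (-,+)\\
R&(u+\eta/2)^2&(-\sigma_1^zR\sigma_1^z,\ -\sigma_1^xR\sigma_1^x)\\
\varphi&u^2/2&(-\sigma^z\varphi,\ \sigma^x\varphi)\\
\varphi^*&u^2/2&(\varphi^*\sigma^z,\ -\varphi^*\sigma^x)
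\end{array}
\end{equation}
In the second row, $\sigma_1$ may be replaced by $\sigma_2$.

Fourier expansion gives two facts that we use repeatedly. First, an entire function with the weight and multipliers of $\theta$, $\theta_a$ or $\varphi^*$ is a multiple of that function. Second, an entire function of weight $ku^2+\ell u$ vanishes if $k<0$, vanishes if $k=0$ and $\ell\notin\Lambda$, and is constant if $k=\ell=0$.

\subsection{The solution}\label{sec:solution}

For a function $F$ of $u_1,\dots,u_L$, the \emph{exchange relations} are
\begin{equation}\label{eq:exchange}
\check R_{i,i+1}(u_i-u_{i+1})F(\dots,u_i,u_{i+1},\dots)=\theta(\eta-u_i+u_{i+1})F(\dots,u_{i+1},u_i,\dots),
\end{equation}
for $i=1,\dots,L-1$. We define
\begin{equation}
Q_L=\frac12\sum_{1\leqslant i<j\leqslant L}(u_j-u_i)(u_j-u_i+3\eta).
\end{equation}
For $L=2n+1$, let $\mathcal S_n$ be the space of entire functions $F:\mathbb C^L\to\mathrm{Hom}(V,V^{\otimes L})$ that obey \eqref{eq:exchange}, have weight $Q_L$, and have the multipliers
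\begin{equation}\label{eq:mult}
\bigl((-1)^n\sigma_j^zF\sigma^z,\ (-1)^n\sigma_j^xF\sigma^x\bigr)
\end{equation}
in each $u_j$. The space $\mathcal S_0$ is spanned by the identity map of $V$.

\subsubsection{Reduction and uniqueness}
The vanishing arguments of the next two lemmas are adapted from \cite{ZJ}.

\begin{lemma}\label{lem:vanish}
Let $n\geqslant1$, and let $D$ be an entire function of $u_1,\dots,u_L$ and $w$. Assume that $D$ obeys \eqref{eq:exchange}, and that in the variables $u_j$ it has weight $Q_L$ or $Q_L+\sum_j(u_j-w)^2$. If $D$ vanishes for $u_1=u_2+\eta$, then $D=0$.
\end{lemma}
\begin{proof}
By the exchange relations with $i\geqslant2$, $D$ vanishes for $u_1=u_j+\eta$ and each $j\geqslant2$. Hence, $D/\prod_{j\geqslant2}\theta(u_1-u_j-\eta)$ is entire. The coefficient of $u_1^2$ in its weight is $-n$ or $1-n$, respectively. It is negative, except in the second case for $n=1$. In that case, the coefficient of $u_1$ depends on $w$ and is generically not in $\Lambda$.
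\end{proof}

\begin{lemma}\label{lem:reduction}
Let $n\geqslant1$ and $F\in\mathcal S_n$. There is $F'\in\mathcal S_{n-1}$ such that, for each $i=1,\dots,2n$,
\begin{multline}\label{eq:reduction}
F(\dots,u_i=v+\eta,u_{i+1}=v,\dots)=\prod_{j<i}\theta(u_j-v-2\eta)\prod_{j>i+1}\theta(u_j-v+\eta)\\ \times\ket s_{i,i+1}\otimes F'(\dots,u_{i-1},u_{i+2},\dots).
\end{multline}
\end{lemma}
\begin{proof}
The image of $\check R(-\eta)$ is spanned by $\ket s$, and $\theta(2\eta)\neq0$. By \eqref{eq:exchange}, the left-hand side therefore contains the factor $\ket s_{i,i+1}$. Since $(\ket s\otimes V)\cap(V\otimes\ket s)=0$, we find $F(v+\eta,v,v-\eta,\dots)=0$.

Let $i=1$. The exchange relations show that $F(v+\eta,v,\dots)$ vanishes for $u_j=v-\eta$ and each $j\geqslant3$. Thus, \eqref{eq:reduction} defines an entire function $F'$, which obeys the exchange relations. Its weight is
\begin{equation}
Q_L(v+\eta,v,u_3,\dots)-\sum_{j\geqslant3}(u_j-v+\eta)^2=Q_{L-2}(u_3,\dots)+\text{constant}.
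\end{equation}
Hence, $F'$ does not depend on $v$. Its multipliers are \eqref{eq:mult} with $n-1$ in place of $n$.

To pass from $i$ to $i+1$, we move the next variable $u$ to the left of the pair $(v+\eta,v)$ with two exchange relations. By Lemma \ref{lem:fusion},
\begin{equation}
\check R_{1,2}(v-u+\eta)\check R_{2,3}(v-u)\ket s\otimes\ket\chi=\theta(v-u)\theta(v-u+2\eta)\ket\chi\otimes\ket s
\end{equation}
for each $\ket\chi\in V$. Dividing by $\theta(u-v)\theta(u-v+\eta)$ replaces the factor $\theta(u-v+\eta)$ by $\theta(u-v-2\eta)$, as required.
\end{proof}

By Lemma \ref{lem:vanish}, the map $F\mapsto F'$ is injective. Thus, $\dim\mathcal S_n\leqslant1$.

\subsubsection{Existence}
We obtain a non-zero solution by symmetrising a product of Baxter's vectors. The construction is a vector-valued version of the shuffle product of Feigin and Odesskii \cite{FO}.

\begin{proposition}\label{prop:exist}
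For each $n\geqslant0$, we have $\dim\mathcal S_n=1$.
\end{proposition}
\begin{proof}
Let $k=n+1$. We work with $2k$ variables and, at first, with generic $\eta$. The operators
\begin{equation}
(\rho_iF)(\dots,u_i,u_{i+1},\dots)=\frac{\check R_{i,i+1}(u_{i+1}-u_i)}{\theta(\eta+u_i-u_{i+1})}F(\dots,u_{i+1},u_i,\dots)
\end{equation}
define an action of the symmetric group $\mathfrak S_{2k}$ on meromorphic functions, by the Yang-Baxter equation and \eqref{eq:Rspecial}. Its invariants are the solutions to \eqref{eq:exchange}. Let $\epsilon_i=-1$ for $i\leqslant k$ and $\epsilon_i=1$ for $i>k$. For generic $\delta$, we set
\begin{equation}
X=\frac{\prod_{i<j}\theta(\eta+u_j-u_i)}{\prod_{i\leqslant k<j}\theta(u_j-u_i)}\left(\bigotimes_{i=1}^{2k}\varphi\bigl(u_i+(k-i)\eta+\epsilon_i\delta\bigr)\right)\varphi^*\Bigl(\delta-\sum_i\epsilon_iu_i\Bigr).
\end{equation}
By \eqref{eq:pair}, $X$ is invariant under $\mathfrak S_k\times\mathfrak S_k$. Hence, the sum $G=\sum_g gX$ over representatives $g$ of the cosets of this subgroup is invariant under $\mathfrak S_{2k}$.

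By \eqref{eq:table}, $X$ has weight $Q_{2k}+\frac12\sum_i(u_i-\eta/2)^2$, and the multipliers \eqref{eq:mult} with $k$ in place of $n$. Each $\rho_i$ preserves these properties, so $G$ has them too.

\medskip\noindent\emph{Step 1: $G$ is entire.} If $g$ reverses the order of $u_i$ and $u_j$, where $i<j$, then a reduced word for $g$ produces one denominator $\theta(\eta+u_i-u_j)$. It cancels a factor in the numerator of $X$. Therefore, $G_0=G\prod_{i<j}\theta(u_j-u_i)$ is entire in the $u_i$ and in $\eta$.

We have $\rho_iG_0=-G_0$, whereas $\rho_i$ acts as the identity on the hyperplane $u_i=u_{i+1}$. Thus, $G$ has no pole along this hyperplane. The exchange relations and the multipliers extend this to all hyperplanes $u_i-u_j\in\Lambda$. Hence, $G$ is entire in the $u_i$ and in $\eta$.

\medskip\noindent\emph{Step 2: each term $gX$ vanishes for $u_{2k-1}=\eta$, $u_{2k}=0$.} If the coset has a representative that preserves the order of these two variables, then $gX$ contains the factor $\theta(\eta+u_{2k}-u_{2k-1})=0$.

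Otherwise, $u_{2k}$ occurs among the first $k$ arguments of $X$, and $u_{2k-1}$ among the last $k$. We then choose a representative $g=g'\rho_k$, where $g'$ places $u_{2k-1},u_{2k}$, in this order, at the positions $k,k+1$. The denominators that $g'$ produces are generically non-zero. Moreover, $\rho_kX$ contains the factor $\check R(-\eta)\varphi(-\delta)\otimes\varphi(\delta)$, which is zero.

\medskip\noindent\emph{Step 3.} By Step 2 and the exchange relations,
\begin{equation}
F(u_1,\dots,u_L)=\frac{G(u_1,\dots,u_L,0)}{\prod_{j=1}^L\theta(u_j-\eta)}
\end{equation}
is entire in the $u_j$ and in $\eta$. It obeys \eqref{eq:exchange}, and has weight $Q_L$ and the multipliers \eqref{eq:mult}.

For $\eta=0$, $\rho_i$ is minus the simultaneous transposition of variables and tensor factors. The first $L$ tensor factors of the terms $gX$ are then distinct products $\bigotimes_{i\leqslant L}\varphi(u_i\pm\delta)$. These are linearly independent, so $F$ is not identically zero.

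Finally, let $\eta_0$ be any value with $2\eta_0\notin\Lambda$. The first non-zero Taylor coefficient of $F$ at $\eta=\eta_0$ obeys all defining relations of $\mathcal S_n$ for $\eta_0$. Contracting its last tensor factor with a suitable covector gives a non-zero element of $\mathcal S_n$.
\end{proof}

We define $\Psi_n\in\mathcal S_n$ by $\Psi_0=\mathrm{id}_V$ and by requiring that \eqref{eq:reduction} hold with $F=\Psi_n$ and $F'=\Psi_{n-1}$.

\subsection{The homogeneous limit}\label{sec:hom}

We write $\Psi_n(0)$ for $\Psi_n(0,\dots,0)$.

\begin{proposition}\label{prop:nonzero}
We have $\Psi_n(0)\neq0$.
\end{proposition}
\begin{proof}
Consider the covector-valued function
\begin{equation}
f_n=\left(\bigotimes_{i=1}^{n+1}\varphi^*(u_i+i\eta+\lambda)\otimes\bigotimes_{j=n+2}^{L}\varphi^*(u_j+j\eta+\mu)\right)\Psi_n.
\end{equation}
For generic $\lambda,\mu$, the relation \eqref{eq:reduction} with $i=n+1$ reduces $f_n$ to a non-zero multiple of $f_{n-1}$, with $\mu$ replaced by $\mu+2\eta$. Hence, $f_n$ does not vanish identically.

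We call $\{1,\dots,n+1\}$ and $\{n+2,\dots,L\}$ the two blocks. Let $\Pi$ be the product of $\theta(\eta+u_j-u_i)$ over all $i<j$ in the same block. By \eqref{eq:pair} and \eqref{eq:exchange}, $f_n/\Pi$ is symmetric in the variables of each block. Its possible poles are not invariant under this symmetry, because $2\eta\notin\Lambda$. Hence, it is entire.

Let $U=\sum_{i\leqslant n+1}u_i-\sum_{j>n+1}u_j$. By \eqref{eq:table}, $f_n/\Pi$ has the same weight and multipliers as
\begin{equation}
\varphi^*\bigl(U+\lambda+(1-n)\eta\bigr)\prod_{j>n+1}\theta\bigl(u_j+\tfrac12(\lambda+\mu)+(n+2)\eta\bigr).
\end{equation}
Considering first $u_1$, we see that $f_n/\Pi$ is an entire scalar function times the factor $\varphi^*$. Considering the other variables, we see that this scalar function is a constant multiple of the product. For generic $\lambda,\mu$, the constant is non-zero, and so $f_n\neq0$ at $u_1=\dots=u_L=0$.
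\end{proof}

We now introduce the monodromy matrix
\begin{equation}
T(w)=R_{0,L}(w-u_L)\cdots R_{0,1}(w-u_1).
\end{equation}
By the Yang-Baxter equation,
\begin{equation}\label{eq:RTT}
\check R_{i,i+1}(u_i-u_{i+1})\,T(w)=T(w)\big|_{u_i\leftrightarrow u_{i+1}}\,\check R_{i,i+1}(u_i-u_{i+1}).
\end{equation}
The eigenvalue in the next proposition is the one predicted in \cite{RS10,ZJ}.

\begin{proposition}\label{prop:eigen}
Let $\eta=2\pi/3$ and $r(u)=\theta(u+\pi/3)$. Then
\begin{equation}\label{eq:eigen}
\bigl(\tr_0T(w)\bigr)\Psi_n=\prod_{j=1}^Lr(w-u_j)\,\Psi_n.
\end{equation}
For $n\geqslant1$, the image of $\Psi_n(0)$ lies in the eigenspace of $E$ of the Hamiltonian \eqref{eq:H}, with $\zeta$ as in Section \ref{sec:R}.
\end{proposition}
\begin{proof}
Since $\tr_0R_{0,1}(u)=r(u)$, \eqref{eq:eigen} holds for $n=0$. For $n\geqslant1$, the difference of its two sides obeys the exchange relations, by \eqref{eq:RTT}, and has weight $Q_L+\sum_j(u_j-w-\eta/2)^2$. Moreover, $\theta(u)\theta(u+2\eta)=r(u)r(u+\eta)$. By Lemma \ref{lem:fusion}, \eqref{eq:reduction} and induction, the difference vanishes for $u_1=u_2+\eta$. It is zero by Lemma \ref{lem:vanish}.

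For $u_1=\dots=u_L=0$, the logarithmic derivative of $\tr_0T(w)$ at $w=0$ is $\sum_i(h_{i,i+1}+h_0)$. From $r=\frac12\tr(P\check R)$, we obtain $r'(0)/r(0)=h_0+\frac12\sum_aJ_a$. Hence, $-\sum_ih_{i,i+1}$ acts on $\Psi_n(0)$ as $-\frac L2\sum_aJ_a$. In the normalisation \eqref{eq:Jzeta}, this number is $E$.
\end{proof}

\section{The three-colour operator}\label{sec:operator}

In this section, we relate $\Psi_n$ to $\Psi_{n-1}$. We define the operator that does so, and compute its local factors, in Section \ref{sec:def}. The relation itself is proven in Section \ref{sec:nested}. Throughout, $\eta$ is arbitrary with $2\eta\notin\Lambda$.

\subsection{Definition and properties}\label{sec:def}

Consider $K$ sites with parameters $u_1,\dots,u_K$ and monodromy matrix $T(w)$. Let $\tilde T(w)=R_{0,1}(u_1-w)\cdots R_{0,K}(u_K-w)$. For colours $a,b$, we define
\begin{equation}
M_{ba}(w)=\frac{\tr_0\bigl(\sigma_0^b\,T(w)\,\sigma_0^a\,\tilde T(w)\bigr)}{2\prod_{j=1}^K\theta(w-u_j)}.
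\end{equation}
This is a form of the fused monodromy matrix with an auxiliary space of spin one \cite{KRS,Skl}. The same fusion produces matrix product operators for the conserved charges of the XYZ chain \cite{FY}.

\begin{lemma}\label{lem:L}
The operator $M_{ba}(w)$ is the $(b,a)$ entry of the product of $3\times3$ matrices $\LL^{(K)}(w-u_K)\cdots\LL^{(1)}(w-u_1)$. The entries of $\LL^{(j)}$ act on the site $j$. For distinct colours $a,b,c$, they are given by
\begin{equation}\label{eq:L}
\LL_{aa}(u)=-CJ_bJ_c\frac{\theta(u)}{\theta'(0)},\qquad\LL_{ba}(u)=CJ_b\frac{\theta_c(u)}{\theta_c(0)}\,\sigma^b\sigma^a,\qquad C=\frac{\theta(\eta)^2}{\theta'(0)}.
\end{equation}
\end{lemma}
\begin{proof}
The map $Y\mapsto R_{0,j}(u)Y_0R_{0,j}(-u)$ sends the identity to a scalar. The traceless parts in the space $0$ therefore multiply. This gives the factorisation, where $\theta(u)\LL_{ba}(u)$ is the coefficient of $\sigma_0^b$ in $R_{0,j}(u)\sigma_0^aR_{0,j}(-u)$.

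The matrices $\check R(u)$ commute with each other, and $\check R(u)\check R(-u)$ is a scalar. Hence, $\check R(u)$ is a scalar multiple of $\exp(uh+O(u^3))$, and
\begin{equation}
\frac{R_{0,j}(u)\sigma_0^aR_{0,j}(-u)}{\theta(\eta+u)\theta(\eta-u)}=\sigma_j^a+u[h,\sigma_j^a]+\frac{u^2}2\bigl[h,[h,\sigma_j^a]\bigr]+O(u^3).
\end{equation}
The commutators are
\begin{equation}
[h,\sigma_j^a]=\sum_{b\neq a}J_b\,\sigma_0^b(\sigma^b\sigma^a)_j,\qquad\bigl[h,[h,\sigma_j^a]\bigr]=(J_b^2+J_c^2)\sigma_j^a-2J_bJ_c\,\sigma_0^a.
\end{equation}
In particular, $\LL$ has no pole at $u=0$ and is entire. By \eqref{eq:table}, it has weight $u^2$. The entry $\LL_{aa}$ has the multipliers of $\theta$, and $\LL_{ba}$ has those of $\theta_c$. The entries are thus multiples of these functions, and the expansion fixes the constants.
\end{proof}

\begin{lemma}\label{lem:M}
The operator $M_{ba}(w)$ is entire and obeys \eqref{eq:RTT}. It has weight $\sum_j(u_j-w)^2$ and the multipliers $(-\sigma_j^zM\sigma_j^z,-\sigma_j^xM\sigma_j^x)$ in $u_j$. If $u_1=v+\eta$ and $u_2=v$, then
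\begin{equation}\label{eq:Msinglet}
M_{ba}(w)\bigl(\ket s_{1,2}\otimes\ket\chi\bigr)=\theta(w-v+\eta)\theta(w-v-2\eta)\,\ket s_{1,2}\otimes M'_{ba}(w)\ket\chi,
\end{equation}
where $M'$ is the operator for the sites $3,\dots,K$.
\end{lemma}
\begin{proof}
The first statements follow from Lemma \ref{lem:L} and \eqref{eq:table}, and from the fact that $\tilde T$ is $T^{-1}$ times a symmetric scalar. Let $u=w-v-\eta$. By Lemma \ref{lem:fusion}, the singlet contributes $\theta(u)\theta(u+2\eta)$ to $T$, and $\theta(u+\eta)\theta(u-\eta)$ to $\tilde T$. Dividing by $\theta(u)\theta(u+\eta)$ gives \eqref{eq:Msinglet}.
\end{proof}

\subsection{A recursion in the system size}\label{sec:nested}

The factor in \eqref{eq:Msinglet} is exactly the contribution to \eqref{eq:reduction} of two sites with parameter $w$, one on each side of the singlet. This coincidence leads to the recursion. We call a $3\times3$ array $\kappa$ \emph{admissible} if
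\begin{equation}
\kappa_{xx}+\kappa_{yy}+\kappa_{zz}=2,\qquad\kappa_{ab}+\kappa_{ba}=2\quad\text{for }a\neq b.
\end{equation}

\begin{theorem}\label{thm:nested}
There is a constant $\gamma\neq0$, depending only on $\eta$ and $\tau$, such that for each admissible $\kappa$ and each $n\geqslant1$,
\begin{equation}\label{eq:nested}
\Psi_n(w,u_1,\dots,u_{L-2},w)=\gamma\sum_{a,b}\kappa_{ab}J_a\,\sigma_1^a\sigma_L^b\,M_{ba}(w)\,\ket s_{1,L}\otimes\Psi_{n-1}(u_1,\dots,u_{L-2}).
\end{equation}
Here, $M_{ba}(w)$ and $\Psi_{n-1}$ refer to the sites $2,\dots,L-1$.
\end{theorem}
\begin{proof}
Both sides obey the exchange relations in $u_1,\dots,u_{L-2}$. By Lemma \ref{lem:M}, they have the same multipliers and the same weight $Q_{L-2}+\sum_j(u_j-w)^2$. We use induction on $n$.

For $n=1$, the weight is $(u_1-w)^2$. It is therefore sufficient to compare the two sides at the two points $w-u_1=\pm\eta$. We apply both sides to $\ket\chi\in V$. By \eqref{eq:reduction}, the left-hand side takes the respective values
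\begin{equation}\label{eq:twovalues}
\theta(2\eta)\ket s\otimes\ket\chi\qquad\text{and}\qquad-\theta(2\eta)\ket\chi\otimes\ket s.
\end{equation}
Let $C'=CJ_xJ_yJ_z\,\theta(\eta)/\theta'(0)$, which is non-zero. By \eqref{eq:J} and \eqref{eq:L}, we have
\begin{equation}
J_a\LL_{aa}(\pm\eta)=\mp C',\qquad J_a\LL_{ba}(\pm\eta)=C'\sigma^b\sigma^a.
\end{equation}
For distinct $a,b,c$, the operator $\sigma_1^a(\sigma^b\sigma^a)_2\sigma_3^b$ acts on $\ket s_{1,3}$ as $\sigma_2^c\sigma_3^c$, and $\sigma_1^a\sigma_3^a$ acts as $-1$. Since $\kappa$ is admissible, the sum in \eqref{eq:nested} equals
\begin{equation}
2C'\Bigl(\sum_c\sigma_2^c\sigma_3^c\pm1\Bigr)\ket s_{1,3}\ket\chi_2=2C'(2P_{2,3}-1\pm1)\ket s_{1,3}\ket\chi_2.
\end{equation}
This is $4C'\ket s\otimes\ket\chi$ for the upper sign, and $-4C'\ket\chi\otimes\ket s$ for the lower sign. It agrees with \eqref{eq:twovalues} for $\gamma=\theta(2\eta)/(4C')$.

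For $n\geqslant2$, set $u_1=v+\eta$ and $u_2=v$. By \eqref{eq:reduction} and \eqref{eq:Msinglet}, each side becomes
\begin{equation}
\theta(w-v+\eta)\theta(w-v-2\eta)\prod_{j=3}^{L-2}\theta(u_j-v+\eta)\,\ket s_{2,3}
\end{equation}
times the corresponding side of \eqref{eq:nested} for $n-1$. The difference of the two sides thus vanishes for $u_1=u_2+\eta$. By Lemma \ref{lem:vanish}, it is zero.
\end{proof}

\section{The main result}\label{sec:main}

We now evaluate \eqref{eq:nested} in the homogeneous limit. Section \ref{sec:colourings} gives the resulting sum over colourings, and Section \ref{sec:components} the rule for the components. In Section \ref{sec:ground}, we apply both to the spin chain.

\subsection{Colourings}\label{sec:colourings}

The bond $i$ joins the sites $i$ and $i+1$. A \emph{colouring} is a sequence $\mathbf b=(b_1,\dots,b_{2n})$ of colours with $b_i\neq b_{i+1}$ for all $i$. The number $n_a(\mathbf b)$ of its bonds of colour $a$ is at most $n$. For $m=(m_x,m_y,m_z)\in\mathbb C^3$ and admissible $\kappa$, we define
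\begin{equation}\label{eq:Tn}
\mathcal T_n(m)=\frac{(-1)^n}2\sum_{\mathbf b}\kappa_{b_1b_{2n}}\prod_am_a^{\,n-n_a(\mathbf b)}\;O_{2n}^{b_{2n}}\cdots O_2^{b_2}O_1^{b_1},\qquad O_i^b=\sigma_i^b\sigma_{i+1}^b.
\end{equation}
We also define maps $\Phi_n(m):V\to V^{\otimes L}$ by
\begin{equation}\label{eq:Phi}
\Phi_0=\mathrm{id}_V,\qquad\Phi_n(m)=\mathcal T_n(m)\,\ket s_{1,L}\otimes\Phi_{n-1}(m).
\end{equation}
Thus, $\Phi_n$ is a sum over colourings of a triangular array with rows of $2,4,\dots,2n$ bonds. It is a homogeneous polynomial in $m$ of degree $N=n(n+1)/2$.

\begin{proposition}\label{prop:Phi}
The map $\Phi_n$ has the following properties.
\begin{enumerate}[label=\textit{(\roman*)}]
\item For $m=(J_yJ_z,J_zJ_x,J_xJ_y)$, with $J_a$ given by \eqref{eq:J}, $\Psi_n(0)$ is a non-zero multiple of $\Phi_n(m)$.
\item $\Phi_n$ does not depend on $\kappa$.
\item Assume that conjugation by $U\in\mathrm{GL}(V)$ permutes the Pauli matrices up to signs, and let $m^U$ be the correspondingly permuted triple. Then
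\begin{equation}
U^{\otimes L}\,\Phi_n(m)\,U^{-1}=(\det U)^n\,\Phi_n(m^U).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
For $m$ as in \textit{(i)}, we have $\prod_am_a^{n-n_a(\mathbf b)}=\prod_iJ_{b_i}$. By \eqref{eq:L}, $\LL_{aa}(0)=0$ and $\LL_{ba}(0)=CJ_b\sigma^b\sigma^a$. Hence, \eqref{eq:nested} gives
\begin{equation}
\Psi_n(0)=2(-1)^n\gamma\,C^{2n-1}\,\mathcal T_n(m)\,\ket s_{1,L}\otimes\Psi_{n-1}(0),
\end{equation}
which proves \textit{(i)}. The constant does not depend on $\kappa$, and the multiples of these triples $m$ are dense in $\mathbb C^3$. This proves \textit{(ii)}.

For \textit{(iii)}, we choose the array
\begin{equation}\label{eq:kappasym}
\kappa_{aa}=\tfrac23,\qquad\kappa_{ab}=1\quad\text{for }a\neq b,
\end{equation}
which is invariant under permutations of the colours, and use $(U\otimes U)\ket s=(\det U)\ket s$.
\end{proof}

\subsection{The components}\label{sec:components}

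We identify $\uu,\dd$ with $+1,-1$, and write $\alpha=\alpha_1\cdots\alpha_L$ for a spin configuration. Let $(\psi_n)_\alpha$ be the components of
\begin{equation}\label{eq:psi}
\ket{\psi_n(t,\zeta)}=\Phi_n\bigl(\tfrac12(\zeta-t),-\tfrac12(\zeta+t),1\bigr)\ket\uu.
\end{equation}
The spin chain corresponds to $t=1$. Taking $U=\sigma^z$ in Proposition \ref{prop:Phi}, we see that $(\psi_n)_\alpha=0$ unless $\prod_i\alpha_i=(-1)^n$. We call the configurations with this property \emph{allowed}. Taking $U=\sigma^x$, we see that $\Phi_n\ket\dd$ is $(-1)^n$ times the spin reversal of $\Phi_n\ket\uu$.

Let $\mathcal Z(\alpha)$ be the collection of sets $Z\subset\{1,\dots,2n-1\}$ of pairwise non-adjacent bonds, such that $1\in Z$ if and only if $\alpha_1=\alpha_L$. For such a set, $\alpha^Z$ is obtained from $\alpha$ by reversing both spins of each bond in $Z$, and then deleting the first and last spin.

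The maximal intervals of bonds in $\{1,\dots,2n\}\setminus Z$ are called \emph{runs}. A run from the site $i$ to the site $j>i$ is odd or even according to the parity of $j-i$. We assign to it the factor
\begin{equation}
\omega=\begin{cases}\zeta,&j-i\text{ odd},\ \alpha_i=\alpha_j,\\ t,&j-i\text{ odd},\ \alpha_i\neq\alpha_j,\\ \frac12(\alpha_j-\alpha_i),&j-i\text{ even}.\end{cases}
\end{equation}
We denote the number of even runs by $e(Z)$. Finally, let $\varepsilon(\alpha)=1$ if $\alpha_1=\alpha_L$, and $\varepsilon(\alpha)=\alpha_L$ otherwise.

\begin{proposition}\label{prop:rule}
For each $n\geqslant1$ and each allowed $\alpha$, we have
\begin{equation}\label{eq:rule}
(\psi_n)_\alpha=\varepsilon(\alpha)\sum_{Z\in\mathcal Z(\alpha)}(t^2-\zeta^2)^{\lfloor e(Z)/2\rfloor}\Bigl(\prod_{\text{runs}}\omega\Bigr)(\psi_{n-1})_{\alpha^Z}.
\end{equation}
The coefficient of $(\psi_{n-1})_{\alpha^Z}$ is homogeneous of degree $|Z|$ in $t,\zeta$.
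\end{proposition}
\begin{proof}
We choose $\kappa_{az}=0$ for all $a$, $\kappa_{zx}=\kappa_{zy}=2$, and $\kappa_{ab}=1$ otherwise. We group the colourings by their set $Z$ of bonds of colour $z$, which does not contain $2n$. Each run is coloured alternately with $x$ and $y$, in one of two ways.

Let $k=|Z|$, $e=e(Z)$, and let $o$ be the number of odd runs. Counting bonds shows that $k-o$ is even. Counting runs shows that $e=k-o$ if $1\in Z$, and $e=k-o+1$ otherwise. In both cases, $k-o=2\lfloor e/2\rfloor$, which gives the claim about the degree.

The monomial in \eqref{eq:Tn} equals $(m_xm_y)^{(k-o)/2}$, times $m_y$ for each odd run that starts with $x$, and times $m_x$ for each odd run that starts with $y$. For a run from $i$ to $j$, let $\Sigma=\prod_{i<l<j}\sigma_l^z$. Its two colourings add up to
\begin{equation}
\Sigma\,(m_y\sigma_i^x\sigma_j^x+m_x\sigma_i^y\sigma_j^y)\quad\text{if it is odd},\qquad\ii\,\Sigma\,(\sigma_i^y\sigma_j^x-\sigma_i^x\sigma_j^y)\quad\text{if it is even}.
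\end{equation}
Both operators reverse the spins at $i$ and $j$, and no others. Apart from the eigenvalue of $\Sigma$, their matrix elements with final configuration $\alpha$ are $-\omega$ and $-2\omega$, respectively.

The spin at $L$ is always reversed, and the spin at $1$ is reversed if and only if $1\notin Z$. These two spins are opposite in $\ket s_{1,L}$. Hence, only the sets $Z\in\mathcal Z(\alpha)$ contribute, and the initial configuration of the inner sites is $\alpha^Z$. Since $m_xm_y=(t^2-\zeta^2)/4$, the factor $\kappa/2$ and the factor $2^e$ from the even runs cancel the denominator $4^{(k-o)/2}$.

It remains to collect the signs. Each bond $l\in Z$ contributes $-\alpha_l\alpha_{l+1}$, because its operator acts before the spin at $l+1$ is reversed. Together with the operators $\Sigma$, these bonds give
\begin{equation}
(-1)^k\prod_{l=2}^{L-1}\alpha_l=(-1)^{k+n}\alpha_1\alpha_L,
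\end{equation}
times $\alpha_1$ if $1\in Z$. The runs give $(-1)^{o+e}$. The singlet gives $\alpha_1$ if $1\in Z$, and $-\alpha_1$ otherwise. The product of these signs with the prefactor $(-1)^n$ is $\varepsilon(\alpha)$.
\end{proof}

\begin{example}\label{ex:small}
For $L=3$, we obtain $\ket{\psi_1}=\ket{\uu\uu\dd}+\ket{\dd\uu\uu}+t\ket{\uu\dd\uu}+\zeta\ket{\dd\dd\dd}$. For $L=5$, we find, for instance,
\begin{align}
(\psi_2)_{\dd\dd\uu\uu\uu}&=1+\zeta^2,&(\psi_2)_{\uu\dd\dd\uu\uu}&=t^2+\zeta^2,&(\psi_2)_{\uu\uu\dd\uu\dd}&=2t,\\
(\psi_2)_{\uu\dd\dd\dd\dd}&=2\zeta,&(\psi_2)_{\dd\dd\dd\uu\dd}&=2t\zeta,&(\psi_2)_{\uu\uu\uu\uu\uu}&=\zeta(1+\zeta^2).
\end{align}
For $L=7$ and $\alpha=\dd\uu\uu\uu\dd\dd\uu$, the sets $Z=\emptyset$, $\{3\}$, $\{4\}$, $\{2,4\}$, $\{3,5\}$, $\{2,5\}$ contribute, and give
\begin{equation}
(\psi_3)_\alpha=(1+\zeta^2)+2\zeta^2+2t^2+2t^2\zeta^2+t^2(t^2+\zeta^2)-t^2(1+\zeta^2).
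\end{equation}
For $t=1$, this is $3+5\zeta^2$. All these values agree with the tables of \cite{RS10}, up to spin reversal.
\end{example}

\subsection{The ground state}\label{sec:ground}

We now set $t=1$ and write $\ket{\psi_n}=\Phi_n(m(\zeta))\ket\uu$, where
\begin{equation}
m(\zeta)=\bigl(\tfrac12(\zeta-1),-\tfrac12(\zeta+1),1\bigr).
\end{equation}
Exactly one configuration with all spins equal is allowed. We call it \emph{polarised} and denote its component by $\psi_n^{\mathrm{pol}}(\zeta)$.

\begin{theorem}\label{thm:main}
Let $L=2n+1\geqslant3$. The vector $\ket{\psi_n}$, whose components are given by \eqref{eq:rule} with $t=1$, has the following properties.
\begin{enumerate}[label=\textit{(\roman*)}]
\item It obeys \eqref{eq:main} for $\zeta\neq\pm1$.
\item It obeys $H\ket{\psi_n}=E\ket{\psi_n}$ for all $\zeta\in\mathbb C$.
\item Its components lie in $\mathbb Z[\zeta]$. The polarised component is monic of degree $n(n+1)/2$, and all others have lower degree.
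\item At $\zeta=0$, the component of $\dd^n\uu^{n+1}$ equals $1$. At $\zeta=1$, the component of each allowed configuration equals $2^{n(n-1)/2}$.
\item Its components have no common zero in $\mathbb C$.
\item For $\zeta>0$, the components of all allowed configurations are positive. The vector and its spin reversal span the space of ground states of $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{(i)} With the couplings \eqref{eq:Jzeta}, we have $m(\zeta)=(J_yJ_z,J_zJ_x,J_xJ_y)/(1-\zeta^2)$. The monomial in \eqref{eq:Tn} is therefore $(1-\zeta^2)^{-n}\prod_iJ_{b_i}$. The operators $O_i^a$ and $O_j^b$ anticommute if $|i-j|=1$ and $a\neq b$, and commute otherwise. Hence,
\begin{equation}
\bigl[H_{2n},[\dots,[H_2,H_1]\dots]\bigr]=\frac12\sum_{\mathbf b}\Bigl(\prod_iJ_{b_i}\Bigr)O_{2n}^{b_{2n}}\cdots O_1^{b_1}.
\end{equation}
A term of this sum maps $\ket s_{1,L}$ to an antisymmetric state of the sites $1,L$ if $b_1=b_{2n}$, and to a symmetric state otherwise. The operator $(5+P_{1,L})/6$ thus inserts the coefficients \eqref{eq:kappasym}, and \eqref{eq:Phi} becomes \eqref{eq:main}.

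\medskip\noindent\textit{(ii)} For $0<\zeta<1$, the equation follows from Propositions \ref{prop:eigen} and \ref{prop:Phi}. Both of its sides are polynomials in $\zeta$.

\medskip\noindent\textit{(iii)} The integrality follows from \eqref{eq:rule}. We have $|Z|\leqslant n$, with equality only for $Z=\{1,3,\dots,2n-1\}$, so the degree is at most $N$. This set occurs only if $\alpha_1=\alpha_L$. Its coefficient is $\zeta^n$ if $\alpha_{2l}=\alpha_{2l+1}$ for all $l$, and has lower degree otherwise. Moreover, it reverses all inner spins. By induction, the coefficient of $\zeta^N$ in $(\psi_n)_\alpha$ is $1$ if $\alpha$ is polarised, and $0$ otherwise.

\medskip\noindent\textit{(iv)} For $\zeta=0$, a run has a non-zero factor only if its end spins are opposite. For $\alpha=\dd^n\uu^{n+1}$, at most one run has this property. Hence, only $Z=\emptyset$ contributes, with coefficient $1$, and the first claim follows by induction.

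By \textit{(iii)} and homogeneity, $\Phi_n(1,-1,0)\ket\uu$ is $2^N$ times the polarised basis vector. The matrix $U=(\sigma^x+\sigma^z)/\sqrt2$ exchanges the colours $x$ and $z$, and so maps $(1,-1,0)$ to $m(1)$. By Proposition \ref{prop:Phi},
\begin{equation}
\Phi_n(m(1))\ket\uu=2^{N-1/2}\,U^{\otimes L}\bigl(\ket{\uu\cdots\uu}+(-1)^n\ket{\dd\cdots\dd}\bigr).
\end{equation}
The allowed components of this vector equal $2^{N-n}$.

\medskip\noindent\textit{(v)} It is sufficient to show that $\Phi_n(m(\zeta))\neq0$. If $\zeta\notin\{0,\pm1,\pm3\}$, the couplings \eqref{eq:Jzeta} are non-zero and have distinct squares. They are then proportional to \eqref{eq:J} for some $\tau$ and $\eta$, and the claim follows from Propositions \ref{prop:nonzero} and \ref{prop:Phi}. For $\zeta=0,1$, it follows from \textit{(iv)}. Finally, $m(\pm3)$ and $m(-1)$ are proportional to permutations of $m(0)$ and $m(1)$, respectively, so Proposition \ref{prop:Phi}\textit{(iii)} covers the remaining values.

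\medskip\noindent\textit{(vi)} For $\zeta>0$, the restriction of $H$ to the allowed configurations is irreducible and has non-positive off-diagonal entries. By the Perron-Frobenius theorem, a non-zero eigenvector with non-negative components has positive components, and is the unique ground state in this sector.

Consider the set of $\zeta>0$ for which all allowed components of $\ket{\psi_n}$ are positive. It is open, and contains $1$ by \textit{(iv)}. By \textit{(ii)}, \textit{(v)} and the preceding remark, it is also closed in $(0,\infty)$. It is therefore all of $(0,\infty)$. Spin reversal commutes with $H$ and exchanges the two parity sectors.
\end{proof}

By \textit{(iii)} and \textit{(v)}, $\ket{\psi_n}$ is, up to spin reversal, the polynomial ground state of \cite{RS10} in its monic normalisation. The theorem thus proves their Conjecture 4.2 on the degree. It also proves that this normalisation gives integer coefficients, and that the smallest non-zero component at $\zeta=0$ is $1$, as stated in their Conjecture 4.3.

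The symmetry between the colours also gives the sum of the components. The resulting identity is Conjecture 5.2 of \cite{RS10}. Formulas for this sum were previously derived in \cite{BH} under the conjecture of \cite{ZJ}.

\begin{corollary}
For each $n\geqslant1$, we have
\begin{equation}
\sum_\alpha(\psi_n)_\alpha=2^{-n(n-1)/2}\,(\zeta-1)^{n(n+1)/2}\,\psi_n^{\mathrm{pol}}\left(\frac{\zeta+3}{\zeta-1}\right).
\end{equation}
\end{corollary}
\begin{proof}
Let $U=(\sigma^x+\sigma^z)/\sqrt2$ and $\zeta'=(\zeta+3)/(\zeta-1)$. Then $m(\zeta)^U=\frac12(\zeta-1)m(\zeta')$. By Proposition \ref{prop:Phi}, the sum equals
\begin{equation}
2^{L/2}\langle\uu\cdots\uu|U^{\otimes L}\ket{\psi_n}=(-2)^n\left(\frac{\zeta-1}2\right)^N\langle\uu\cdots\uu|\Phi_n(m(\zeta'))\bigl(\ket\uu+\ket\dd\bigr).
\end{equation}
The matrix element on the right-hand side is $(-1)^n\psi_n^{\mathrm{pol}}(\zeta')$.
\end{proof}

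We close with the part of Conjecture 4.3 of \cite{RS10} that our results leave open, namely that all coefficients of all components are non-negative. As Example \ref{ex:small} shows, the rule \eqref{eq:rule} contains negative terms, which arise from the even runs. The conjecture is now a statement about cancellations in this explicit finite sum, in which the spin chain no longer appears.

\end{document}
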